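\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Con}{\mathscr C}
\newcommand{\n}{\mathsf n}
\newcommand{\dd}{\mathsf d}
\newcommand{\Ch}{\mathsf C}
\newcommand{\Obs}{\mathsf L}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
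\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

\title[Geometric control from measurable sets]
{Geometric control from measurable sets:\\
stable wave observability for $\Con^1$-metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq, Dehman, and Le Rousseau proved that, for a $\Con^1$-metric, waves are observable from any open set that fulfills the geometric control condition, and remain so after a small Lipschitz perturbation of the metric. We remove the assumption that the set is open, and we obtain a condition that is necessary as well as sufficient for stable observability.

To a measurable set $\omega$ we attach a number, its delay, that measures how much all generalized geodesics are held up if the speed is halved on $\omega$. A lower bound on the delay gives an observability constant that is otherwise independent of $\omega$. This constant is uniform under small Lipschitz perturbations of the metric and under almost isometric deformations of $\omega$. Conversely, such a uniform constant gives a lower bound on the delay. For a measurable part of the boundary, stable observability is equivalent to the geometric control condition for its essential interior.
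\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Waves are said to be observable from a region if their energy is bounded by what is measured in that region during a fixed time. By duality, this property is equivalent to exact controllability \cite{Lions}. After Rauch and Taylor \cite{RT}, Bardos, Lebeau, and Rauch \cite{BLR} showed that it follows from the geometric control condition (GCC):
\begin{center}
\emph{every generalized geodesic meets the observation region before time $T$.}
\end{center}
Burq and G\'erard \cite{BG97} proved the converse, for a notion of observability that is stable with respect to the region. These results concern smooth metrics. Burq \cite{Burq} treated $\Con^2$-metrics, and Burq, Dehman, and Le Rousseau \cite{BDLR1,BDLR2} reached $\Con^1$-metrics, whose geodesics may branch. They proved that observability holds if \emph{all} branches meet the region, and that it then survives small Lipschitz perturbations of the metric. Their necessary condition involves only \emph{one} branch from each point, and they left open the sharpness of both conditions. Recent developments concern another boundary condition \cite{BenSaid} and multiplier conditions for rougher coefficients \cite{EIMO}.

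These results require an \emph{open} observation region. Much less is known for measurable sets, even if the metric is smooth. The general sufficient condition is the GCC for the interior of the set; see \cite{HPT,BG20}. It says nothing about sets with empty interior. Burq and G\'erard \cite{BG20} proposed a condition on the density of the set in thin tubes around geodesics. They proved that it is necessary on smooth manifolds, and sufficient for unions of polygons in the two-dimensional torus; see \cite{Rouveyrol} for tori of higher dimension. For measurable sets that depend on time, there are obstructions that geodesics do not detect \cite{Xiang,NX}.

We prove that, for a $\Con^1$-metric and an arbitrary measurable set $\omega$, stable observability is equivalent to the following condition:
\begin{center}
\emph{every generalized geodesic becomes longer for the distance\\
obtained by halving the speed on $\omega$.}
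\end{center}
The equivalence is quantitative. In particular, the observability constant does not depend on the fine structure of $\omega$. To our knowledge, this is new for the Euclidean metric as well.

\subsection{Metrics, waves, and rays}

Throughout, $\M$ is a compact connected $\Con^2$-manifold of dimension $d\geq2$ with nonempty boundary, $g$ is a $\Con^1$-metric, and $\kappa$ is a positive $\Con^1$-function. This is the class $\mathcal X^1$ of \cite{BDLR1}. Distances, balls $B(x,r)\subset\M$, and volumes $|\cdot|$ refer to $g$. The inward unit normal is $\n$. A time $T>0$ is fixed.

Let $(\tilde\kappa,\tilde g)$ be Lipschitz coefficients. A \emph{wave} for these coefficients is a solution $u\in\Con^0(\R;H^1_0(\M))\cap\Con^1(\R;L^2(\M))$ of
\[
 \pa_t^2u-A_{\tilde\kappa,\tilde g}u=0,\qquad
 A_{\tilde\kappa,\tilde g}=\tilde\kappa^{-1}\operatorname{div}_{\tilde g}(\tilde\kappa\nabla_{\tilde g}).
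\]
Its energy is
$\E(u)=\frac12\int_\M(|\pa_tu|^2+|\nabla_{\tilde g}u|^2_{\tilde g})\,\tilde\kappa\,d\mathrm{vol}_{\tilde g}$.

A \emph{ray} is a generalized geodesic $\gamma:[0,T]\to\M$ of $g$ with unit speed, in the sense of \cite{BDLR1}. The definition is recalled in Section~\ref{sec:rays}. Rays may reflect, glide, and branch.

\subsection{The delay of a measurable set}

For a measurable set $\omega\subset\M$, let
\[
 \omega^*=\Big\{x\in\M;\ \limsup_{r\to0}r^{-d}|\omega\cap B(x,r)|>0\Big\}.
\]
This Borel set differs from $\omega$ by a null set, and it is unchanged if $\omega$ is modified on a null set. Define
\[
 \dd_\omega(x,y)=\inf_c\int\big(1+\one_{\omega^*}(c(t))\big)\,|\dot c(t)|\,dt,
\]
where $c$ ranges over Lipschitz curves in $\M$ from $x$ to $y$. This is a distance, and $\dist\leq\dd_\omega\leq2\dist$.

\begin{definition}[delay]
The delay of $\omega$ in time $T$ is
\[
 \Delta_T(\omega)=\inf_{\gamma\ \mathrm{ray}}\ \max_{0\leq s\leq t\leq T}
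 \Big(\dd_\omega\big(\gamma(s),\gamma(t)\big)-(t-s)\Big)\geq0 .
\]
\end{definition}

By Lemma~\ref{lem:dodge} below, the delay vanishes exactly when some ray is a uniform limit of curves that have speed at most $1+o(1)$ and spend a time $o(1)$ in $\omega^*$.

\subsection{Stable interior and boundary observability}

We say that $(\tilde\kappa,\tilde g)$ is \emph{$\eps$-close} to $(\kappa,g)$ if $\|\tilde\kappa-\kappa\|_{W^{1,\infty}}+\|\tilde g-g\|_{W^{1,\infty}}\leq\eps$. An \emph{$\eps$-deformation} is a map $\psi:\M\to\M$, not necessarily onto, such that for all $x\neq y$
\[
 \dist(\psi(x),x)\leq\eps,\qquad
 \frac1{1+\eps}\leq\frac{\dist(\psi(x),\psi(y))}{\dist(x,y)}\leq1+\eps .
\]

\begin{definition}[stable interior observability]\label{def:int}
A family $\F$ of measurable subsets of $\M$ is stably observing in time $T$ if there exist $\eps,C>0$ such that
\[
 \E(u)\leq C\,\|\pa_tu\|^2_{L^2(]0,T[\times\psi^{-1}(\omega))}
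\]
for all $\omega\in\F$, all $\eps$-deformations $\psi$, and all waves $u$ for coefficients $\eps$-close to $(\kappa,g)$.
\end{definition}

\begin{definition}[stable boundary observability]\label{def:bd}
A measurable set $\Gamma\subset\pa\M$ is stably observing in time $T$ if there exist $\eps,C>0$ such that
\[
 \E(u)\leq C\,\|\pa_\n u\|^2_{L^2(]0,T[\times\Gamma)}
\]
for all waves $u$ for coefficients $\eps$-close to $(\kappa,g)$.
\end{definition}

The perturbations of the manifold allowed in \cite[Definition~1.3]{BDLR1} become perturbations of the coefficients after a pullback. They are thus covered by these definitions.

\subsection{Main results and open questions}

\begin{theorem}[interior observation]\label{thm:int}
A family $\F$ of measurable subsets of $\M$ is stably observing in time $T$ if and only if
\[
 \inf_{\omega\in\F}\Delta_T(\omega)>0 .
\]
\end{theorem}

In particular, a single measurable set is stably observing if and only if its delay is positive. Moreover, for each $\delta>0$, one observability constant serves all the sets with delay at least $\delta$.

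The \emph{essential interior} $\Gamma^\circ$ of $\Gamma\subset\pa\M$ is the largest open subset of $\pa\M$ that is contained in $\Gamma$ up to a set of zero surface measure.

\begin{theorem}[boundary observation]\label{thm:bd}
A measurable set $\Gamma\subset\pa\M$ is stably observing in time $T$ if and only if $(\Gamma^\circ,T)$ fulfills the boundary GCC of \cite{BDLR1}, that is, every ray meets a boundary escape point above $]0,T[\times\Gamma^\circ$.
\end{theorem}

\begin{remark}\label{rem:open}
If $\omega$ is open and every ray meets $\omega$, then $\Delta_T(\omega)>0$. Hence the two theorems contain Theorems~1.7 and~1.8 of \cite{BDLR1}. If $\omega$ is an open set with Lipschitz boundary and $\overline\omega\cap\pa\M=\emptyset$, then $\Delta_T(\omega)>0$ is equivalent to the GCC. For such sets, and for sets $\Gamma$ equal to the interior of their closure, the condition on \emph{all} branches in \cite{BDLR1} is therefore necessary for stable observability.
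\end{remark}

The following examples are out of reach of the usual GCC.

\begin{corollary}\label{cor:ex}
Let $\M\subset\R^d$ be the closure of a bounded $\Con^2$-domain, with any $\Con^1$ coefficients $(\kappa,g)$. Let $T>0$ be arbitrary.
\begin{enumerate}
\item Suppose that $E\subset\R$ has positive measure in every interval. Then the set
\[
 \omega=\{x\in\M;\ x_j\in E\text{ for some }j\}
\]
is stably observing in time $T$.
\item Let $R\geq1$. Denote by $\F_\rho$ the family of sets $\{x\in\M;\ |x-p|<\rho\text{ for some }p\in Z\}$, where $Z\subset\R^d$ is such that every segment of length $R\rho$ comes within $\rho/2$ of $Z$. For some $\rho_0>0$, the family $\bigcup_{0<\rho\leq\rho_0}\F_\rho$ is stably observing in time $T$.
\end{enumerate}
\end{corollary}

In the first example, one can choose $E$ so that $\omega$ has arbitrarily small measure and contains no ball, even up to a null set. In the second, the constant is uniform for all ratios between the wavelength and the scale $\rho$. As usual, these inequalities give exact controllability \cite{Lions}. They also give exponential decay for every bounded damping that is at least $c\one_\omega$, with $c>0$ and $\Delta_T(\omega)>0$ \cite{Haraux}.

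We do not characterize observability for one fixed metric and one fixed set. In particular, we do not settle whether the tube condition of \cite{BG20} is sufficient on smooth manifolds. The necessity part of Theorem~\ref{thm:int} uses the deformations $\psi$, and we do not know the exact interior condition if only the coefficients are perturbed. Our constants come from compactness arguments and are not explicit.

\subsection{Method of proof and outline}

If high-frequency waves tend to zero on an open set, their semi-classical measure vanishes there. This fails for a measurable set, and we replace it with two steps, carried out in Section~\ref{sec:small}.
\begin{itemize}
\item Smallness on a measurable set persists after microlocalization. The proof takes place at the scale of the wavelength, in the spirit of Kovrijkine's proof of the Logvinenko--Sereda theorem \cite{Kovrijkine}.
\item The current of a microlocalized wave can be tested against the Lipschitz functions $\dd_\omega(x_0,\cdot)$. This shows that the rays that carry the measure suffer no delay.
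\end{itemize}
Distances associated with measurable metrics are classical \cite{DP}. So is the differentiation of Lipschitz functions along the curves that make up a singular measure \cite{AM}.

Section~\ref{sec:geo} contains the geometry. In Section~\ref{sec:meas} we recall the measure equation of \cite{BDLR1}, which is our main analytic input, and we combine it with Ambrosio's superposition principle. Section~\ref{sec:suff} proves that the geometric conditions are sufficient, by means of the frequency decomposition of \cite{Lebeau,Burq,BDLR3}. Section~\ref{sec:nec} proves that they are necessary. There, any given ray is turned into a transversally reflected geodesic of a nearby smooth metric, which carries a Gaussian beam.

\section{Geometry}\label{sec:geo}

\subsection{Local coordinates}

We fix a $\Con^2$-collar $(x',z)\in\pa\M\times[0,z_*[$ in which $\pa_z=\n$ at $z=0$. This is the global form of the quasi-normal coordinates of \cite[Proposition~2.1]{BDLR1}. One can take $(x',z)\mapsto\exp_{x'}(z\,\n_z(x'))$, where $\exp$ refers to an auxiliary smooth metric and $\n_z$ is $\n$ mollified at scale $z$. We give $\M$ a compatible smooth structure in which this collar is smooth. The dual variables are $\xi=(\xi',\zeta)$.

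We denote by $X$ the Hamiltonian vector field of $\frac12|\xi|_g^2$, which is continuous, and by $\xi^\sharp$ the vector dual to $\xi$. The function $v=Xz$ is $\Con^1$, and $v=\zeta+O(z)$ on $S^*\M$. The function $q=-Xv$ is continuous.

\subsection{Rays and generalized bicharacteristics}\label{sec:rays}

In a chart, geodesics solve $\ddot x+\Ch(x,\dot x)=0$, where $\Ch$ is the quadratic form given by the Christoffel symbols. We describe rays by means of a reaction force, as in impact mechanics \cite{Schatzman}.

\begin{definition}
A ray is a Lipschitz curve $\gamma:[0,T]\to\M$ with $|\dot\gamma|=1$ a.e.\ and
\begin{equation}\label{eq:ray}
 \ddot\gamma+\Ch(\gamma,\dot\gamma)=\n(\gamma)\,\ell\qquad\text{in }]0,T[,
\end{equation}
where $\ell$ is a nonnegative measure carried by the contact times $\{\gamma\in\pa\M\}$. We call $\ell$ the reaction of $\gamma$.
\end{definition}

In the collar, $\dot x'$ is Lipschitz and $\ddot z=-q+\ell$. Hence the mass of $\ell$ and the variation of $\dot\gamma$ are bounded uniformly over all rays. Since the speed is one, $\dot z(t^+)=-\dot z(t^-)$ at every contact time. Such a time is a \emph{reflection} if $\dot z(t^+)>0$, and is \emph{glancing} otherwise.

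The chain rule for functions of bounded variation gives
\[
 d(\dot z^2)=\big(\dot z(t^+)+\dot z(t^-)\big)\,d\dot z=-2q\dot z\,dt .
\]
Thus $\dot z^2$ is Lipschitz, the set $\G$ of glancing times is closed, and reflections are isolated among contact times. For a constant $q_0\geq0$, the derivative of $\dot z^2+2q_0z$ is $2(q_0-q)\dot z$. Consequently, if $t_0\in\G$ and $|q-q_0|\leq\epsilon$ between $t_0$ and $t$, then
\begin{equation}\label{eq:glance}
 \dot z(t)^2+2q_0z(t)\leq\epsilon^2(t-t_0)^2 .
\end{equation}

Recall from \cite[Definitions~2.7 and~2.11]{BDLR1} the two following notions. A generalized bicharacteristic is reflected specularly on a discrete set of times, and is differentiable at all other times. Its derivative is $X$, except at glancing points with $q>0$, where the $\zeta$-component of $X$ is replaced with $0$. A boundary escape point is a point at which all ordinary bicharacteristics of an extension of $g$ leave $\M$ at once, either all in the future or all in the past.

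\begin{lemma}\label{lem:rays}
\begin{enumerate}
\item The set of rays is nonempty and compact for uniform convergence.
\item Rays are the projections of the generalized bicharacteristics with $|\xi|=1$.
\item Let $U\subset\pa\M$ be open. A ray meets a boundary escape point above $]0,T[\times U$ if and only if $\ell(\gamma^{-1}(U))>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). For a ray, only differentiability at a glancing time $t_0$ has to be checked. It is clear for $(x,\xi')$, on which the reaction does not act. If $q(t_0)<0$, then $\dot z$ is strictly increasing near $t_0$. So $t_0$ is an isolated contact and $\ell=0$ near $t_0$. If $q(t_0)\geq0$, then \eqref{eq:glance} with $q_0=q(t_0)$ gives $\zeta=o(t-t_0)$, as required.

Conversely, along a generalized bicharacteristic, $(x,\xi')$ is Lipschitz and follows $X$. The function $\zeta-\int X\zeta\,dt$ has a nonnegative derivative outside a countable set, on which it jumps upward. It is therefore nondecreasing, and its derivative $\ell$ satisfies \eqref{eq:ray}.

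For (1), existence is \cite[Theorem~2.9]{BDLR1}. By the uniform bounds above, any sequence of rays has a subsequence whose velocities converge a.e.\ and whose reactions converge weakly. One then passes to the limit in \eqref{eq:ray}.

For (3), suppose first that $\ell(\gamma^{-1}(U))=0$. Near each time of $\gamma^{-1}(U)$, the ray is then an ordinary geodesic that stays in $\M$, so there is no escape point. Otherwise, by (2), there is in $\gamma^{-1}(U)$ a reflection or a glancing time with $q>0$. Both give escape points \cite[Lemma~2.12]{BDLR1}.
\end{proof}

\subsection{Geometric control from measurable sets}

For any $x_0\in\M$ one has
\begin{equation}\label{eq:grad}
 |\nabla_g\,\dd_\omega(x_0,\cdot)|\leq1+\one_\omega\qquad\text{a.e.}
\end{equation}
Indeed, in a chart, along each line of direction $e$ the derivative of this function is a.e.\ bounded by $(1+\one_{\omega^*})|e|_g$. One concludes with Fubini's theorem and a countable dense set of directions.

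\begin{lemma}\label{lem:dodge}
Suppose that $\Delta_T(\omega_n)\to0$. After extraction, there exist a ray $\gamma$ and curves $c_n:[0,T]\to\M$ such that
\begin{equation}\label{eq:dodge}
 c_n\to\gamma\ \text{uniformly},\qquad \Lip(c_n)\leq1+o(1),\qquad
 |c_n^{-1}(\omega_n^*)|\to0 .
\end{equation}
Conversely, \eqref{eq:dodge} implies $\Delta_T(\omega_n)\to0$. The first two properties in \eqref{eq:dodge} imply that $\dot c_n\to\dot\gamma$ in $L^2$, in local charts.
\end{lemma}

\begin{proof}
The last assertion holds because the velocities converge weakly, $|\dot c_n|\leq1+o(1)$, and $|\dot\gamma|=1$. The converse statement follows from the definition of $\dd_\omega$.

Suppose that $\Delta_T(\omega_n)\to0$. By compactness, after extraction there are a ray $\gamma$ and $\delta_n\to0$ such that $\dd_{\omega_n}(\gamma(s),\gamma(t))<t-s+\delta_n$ for all $s\leq t$. Choose integers $N_n\to\infty$ with $N_n\delta_n\to0$, and divide $[0,T]$ into $N_n$ equal intervals. On each of them, join the end values of $\gamma$ by a curve of constant speed and of weighted length at most $T/N_n+\delta_n$. The resulting curves $c_n$ have the first two properties in \eqref{eq:dodge}, so $|\dot c_n|\to1$ in $L^2$. The third property follows from
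\[
 \int_0^T\big(1+\one_{\omega_n^*}(c_n)\big)|\dot c_n|\,dt\leq T+N_n\delta_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:open}]
If $\omega$ is open, then $\omega\subset\omega^*$, and \eqref{eq:dodge} with $\omega_n=\omega$ is impossible for a ray that meets $\omega$. Suppose now that $\omega$ is Lipschitz and away from $\pa\M$, and that $\gamma$ misses $\omega$. Push $\gamma$ for a time $1/n$ along a smooth vector field that is supported near $\pa\omega$ and points strictly outward there. The curves obtained miss $\overline\omega$ and satisfy \eqref{eq:dodge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
By Theorem~\ref{thm:int}, it suffices to rule out \eqref{eq:dodge}.

In case (1), the set $\omega^*$ contains every $x\in\M$ one of whose coordinates is a density point of $E$. Some coordinate of $\gamma$ is not constant. For large $n$, the same coordinate of $c_n$ sweeps a fixed interval $J$ with bounded speed. Hence $|c_n^{-1}(\omega^*)|\gtrsim|E\cap J|>0$.

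In case (2), we must rule out \eqref{eq:dodge} for $\omega_n\in\F_{\rho_n}$ with $\rho_n\to0$. Divide $[0,T]$ into intervals of length about $KR\rho_n$, with $K$ large depending only on $g$. Since $\dot c_n\to\dot\gamma$ in $L^1$, on a proportion $1-o(1)$ of these intervals $c_n$ stays within $\rho_n/4$ of an affine map that covers a segment of length $R\rho_n$. On each such interval, $c_n$ comes within $3\rho_n/4$ of $Z$, and so spends a time $\gtrsim\rho_n$ in $\omega_n$. Hence $|c_n^{-1}(\omega_n^*)|\gtrsim T/R$.
\end{proof}

\section{Semi-classical measures and rays}\label{sec:meas}

\subsection{A priori estimates and the measure equation}

For coefficients close to $(\kappa,g)$, one has the uniform bound \cite[Proposition~3.1]{BDLR1}
\begin{equation}\label{eq:adm}
 \|\pa_\n u\|^2_{L^2(]0,T[\times\pa\M)}\lesssim
 \E(u)(0)+\|(\pa_t^2-A_{\tilde\kappa,\tilde g})u\|^2_{L^2(]0,T[\times\M)}
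\end{equation}
for finite-energy functions $u$ that vanish on the boundary.

In this section and the next one, $(\kappa_k,g_k)\to(\kappa,g)$ in $W^{1,\infty}$, $A_k=A_{\kappa_k,g_k}$, and $h=h_k\to0$. We consider waves
\begin{equation}\label{eq:seq}
 u_k=\sum_{|h\lambda-1|\leq1/k}e^{-i\lambda t}e_{k,\lambda}(x),\qquad
 -A_ke_{k,\lambda}=\lambda^2e_{k,\lambda},\qquad\|u_k(0)\|_{L^2}=1 .
\end{equation}
Norms are taken with the density $\kappa_k\,d\mathrm{vol}_{g_k}$. Uniformly in $t$, one has
\begin{equation}\label{eq:helm}
 \|(h\pa_t+i)u_k\|_{L^2}+\|(h^2A_k+1)u_k\|_{L^2}\to0,\qquad
 \|(h\pa_{t,x})^\alpha u_k\|_{L^2(\M)}\lesssim1\quad(|\alpha|\leq2),
\end{equation}
the last bound by elliptic regularity. We extend $u_k$ by zero outside $\M$. After extraction, $u_k$ and $h\pa_\n u_k$ have semi-classical measures $\mu$ and $\nu$ at scale $h$. We use the following result.

\begin{theorem}[{\cite[Theorem~6.1 and Proposition~6.4]{BDLR1}}]
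Both measures are carried by $\{\tau=-1\}$, where $\tau$ is dual to $t$. Omitting $\tau$, the measure $\mu$ is carried by $\R\times S^*\M$, and for all $a\in\Con^1_c(\R\times T^*\M)$
\begin{equation}\label{eq:meas}
 \int(\pa_t+X)a\,d\mu=-\int_{|\xi'|\leq1}\frac{a(\varrho^+)-a(\varrho^-)}{4\zeta^+}\,d\nu .
\end{equation}
Here $\zeta^+=(1-|\xi'|^2)^{1/2}$ and $\varrho^\pm=(t,x',0,\xi',\pm\zeta^+)$. If $\zeta^+=0$, the quotient means $\frac12\pa_\zeta a$.
\end{theorem}

By \eqref{eq:helm} no mass is lost at infinite frequency. The time marginal of $\mu$ is thus $dt$.

\subsection{Decomposition along rays}

We recall Ambrosio's superposition principle \cite[Lemma~8.1.2 and Theorem~8.2.1]{AGS}. Let probability measures $m_t$ on $\R^N$ solve $\pa_tm_t+\operatorname{div}(Ym_t)=0$ on $]0,T[$, with $Y$ bounded and Borel. Then there is a probability measure on integral curves of $Y$ whose marginal at time $t$ is $m_t$ for a.e.\ $t$.

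\begin{lemma}\label{lem:super}
There is a probability measure $\Pi$ on the set of rays such that, identifying vectors and covectors,
\[
 \int_{0<t<T}a\,d\mu=\int\!\!\int_0^Ta(t,\gamma(t),\dot\gamma(t))\,dt\,d\Pi(\gamma)
\]
for all bounded Borel functions $a$. If $U\subset\pa\M$ is open and $\nu$ vanishes above $]0,T[\times U$, then $\ell(\gamma^{-1}(U))=0$ for $\Pi$-a.e.\ $\gamma$.
\end{lemma}

\begin{proof}
We first describe $\mu$ at the boundary, with test functions of the kind used in \cite{GL}. Let $\chi\in\Con_c^\infty(\R)$ be even, nonnegative, and equal to $1$ near $0$. Let $\phi(t,x,\xi')\geq0$ be a test function. Apply \eqref{eq:meas} to
\[
 a=\phi\,v\,z\,\chi(z/s)\qquad\text{and}\qquad a=\phi\,v\,\chi(v/s)\chi(z/s^2),
\]
and let $s\to0$. In both cases $(\pa_t+X)a$ stays bounded. In the first case it tends pointwise to $\phi v^2\one_{z=0}$, and the right-hand side of \eqref{eq:meas} is zero. In the second case it tends to $-\phi q\one_{z=v=0}$, and the right-hand side is nonpositive. Therefore
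\begin{equation}\label{eq:bdmu}
 \zeta=0\quad\text{and}\quad q\geq0\qquad\mu\text{-a.e.\ on }\{z=0\}.
\end{equation}

Choose finitely many smooth vector fields $V_j$ that generate the module of vector fields tangent to $\pa\M$. Let $\pi:T^*\M\to\R^N$ have as components an embedding of $\M$ and the functions $\xi(V_j)$. Then $\pi(\varrho^+)=\pi(\varrho^-)$. Moreover $\pi$ is injective on $S^*\M\setminus\{z=0,\ \zeta\neq0\}$, a $\sigma$-compact set that carries $\mu$. By \eqref{eq:meas}, the image of $\mu$ solves the continuity equation for the bounded Borel field $d\pi(X)\circ\pi^{-1}$. We apply the superposition principle.

Almost every curve so obtained lifts, for a.e.\ $t$, to a point $(\gamma(t),\xi(t))\in S^*\M$. The curve $\gamma$ is Lipschitz, $\dot\gamma=\xi^\sharp$, and $\gamma$ is a geodesic in the interior. In the collar, $\xi'$ is Lipschitz with derivative $X\xi'$, and $\dot z=v$. By \eqref{eq:bdmu}, one has $q\geq0$ at a.e.\ contact time.

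Take smooth convex functions $F_s$ that vanish near $0$, with $0\leq F_s'\leq1$ and $F_s'\to1$ on $]0,\infty[$. Then $(F_s(z))''\geq-qF_s'(z)$. In the limit, $\ddot z\geq-q\one_{z>0}\geq-q$. Thus $\ell=\ddot z+q$ is a nonnegative measure carried by the contact times. In the $\Con^1$-coordinates $(x,\xi',v)$, the lift has derivative $X+\ell\,\pa_v$. The vector $\xi^\sharp$ is affine in $v$, and $\pa_v\xi^\sharp=\n$ at the boundary. This gives \eqref{eq:ray}.

Finally, let $a=\phi(t,x)v$, where $\phi\geq0$ is supported in $]0,T[$ times the collar, and its boundary trace is supported in $]0,T[\times U$. Along a ray, $\int(\pa_t+X)a\,dt=-\int\phi\,d\ell$. If $\nu$ vanishes above $]0,T[\times U$, then \eqref{eq:meas} gives $\iint\phi\,d\ell\,d\Pi=0$.
\end{proof}

\section{Waves that are small on measurable sets}\label{sec:small}

We keep the sequence \eqref{eq:seq}. We suppose that $O_k\subset\M$ are measurable sets such that
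\begin{equation}\label{eq:small}
 \|u_k\|_{L^2(I\times O_k)}\to0\qquad\text{for every compact }I\subset\,]0,T[.
\end{equation}
Nothing else is assumed about these sets.

We use the following microlocal cutoffs in a chart:
\begin{equation}\label{eq:Q}
 Q=\chi(t,x)\,\beta(hD)\,\chi_1(x).
\end{equation}
Here $\chi$, $\beta$, and $\chi_1$ are real, smooth, and compactly supported. The time support of $\chi$ lies in $]0,T[$, and $\chi_1=1$ near the spatial support of $\chi$. In an interior chart $D=-i\pa_x$. In a boundary chart $D=-i\pa_{x'}$, so that $Q$ preserves the Dirichlet condition. The symbol of $Q$ is $b=\chi\beta$.

\subsection{Estimates at the scale of the wavelength}

\begin{lemma}\label{lem:local}
Let $R\geq1$ and $\eta,\sigma>0$. There exist $C$ and $k_0$ with the following property. If $k\geq k_0$, $B=B(x,Rh)$, $B'=B(x,2Rh)$, and $E\subset B$ satisfies $|E|\geq\eta h^d$, then
\[
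 \|w\|^2_{L^2(B)}\leq\sigma\|w\|^2_{L^2(B')}+C\|w\|^2_{L^2(E)}+C\|(h^2A_k+1)w\|^2_{L^2(B')}
\]
for all $w\in H^2(\M)\cap H^1_0(\M)$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $C\to\infty$ and $k\to\infty$. We may assume that their centers converge. Use a chart in which $g$ is Euclidean at the limit point and the boundary is flat. Dilate by $1/h$ about the centers, extend $w$ by zero, and normalize its norm on the dilated ball $B$ to be $1$. Its norm on the dilated ball $B'$ is then bounded, and the last two norms tend to zero. After extraction, the dilated domains converge to an open set $H$ that is $\R^d$ or a half-space.

By Caccioppoli's inequality, the functions are bounded in $H^1$ of the Euclidean ball $B_0$ of radius $3R/2$. A subsequence converges in $L^2(B_0)$ to some $W\neq0$. This function vanishes outside $H$ and solves the Euclidean Helmholtz equation in the convex set $B_0\cap H$. It is analytic there, hence nonzero almost everywhere. So its $L^2$-norm is bounded below on all subsets of $B_0\cap H$ whose measure is bounded below. Up to sets of measure $o(1)$, the dilated sets $E$ are such subsets. This is a contradiction.
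\end{proof}

\begin{proposition}\label{prop:micro}
Under \eqref{eq:small}, one has $\|Qu_k\|_{L^2(\R\times O_k)}\to0$ for every $Q$ as in \eqref{eq:Q}.
\end{proposition}

\begin{proof}
Let $I$ be the time support of $\chi$. Fix $\eta>0$ and set
\[
 \Omega_k=\{x\in\M;\ |O_k\cap B(x,h)|\geq\eta h^d\}.
\]
For $R\geq1$, let $\Omega_k^R$ be the $Rh$-neighborhood of $\Omega_k$. Take a maximal $Rh$-separated set of points $x_j\in\Omega_k$. The balls $B(x_j,2Rh)$ cover $\Omega_k^R$, and their doubles have bounded overlap. Apply Lemma~\ref{lem:local} in each of them to $w=u_k(t)$, with $E=O_k\cap B(x_j,h)$. Sum over $j$ and integrate over $I$. By \eqref{eq:helm} and \eqref{eq:small}, we get $\limsup\|u_k\|^2_{L^2(I\times\Omega_k^R)}\lesssim\sigma$. Since $\sigma$ is arbitrary, this upper limit is zero.

The kernel of $\beta(hD)$ decays rapidly at scale $h$. Schur's lemma gives $\|\one_{\Omega_k}Q\one_{\M\setminus\Omega_k^R}\|\lesssim1/R$. Letting $k\to\infty$ and then $R\to\infty$, we obtain $\|Qu_k\|_{L^2(\R\times\Omega_k)}\to0$.

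Any ball of radius $h/2$ meets $O_k\setminus\Omega_k$ in a set of measure at most $\eta h^d$. Cover $\M$ by such balls with bounded overlap. In each of them, apply H\"older's inequality and the embedding $H^1\subset L^{2d/(d-1)}$ at scale $h$. This gives
\[
 \|Qu_k\|^2_{L^2(\R\times(O_k\setminus\Omega_k))}
 \lesssim\eta^{1/d}\big(\|Qu_k\|^2_{L^2}+\|h\nabla Qu_k\|^2_{L^2}\big)\lesssim\eta^{1/d}.
\]
Since $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The flux inequality}

\begin{proposition}\label{prop:flux}
Assume \eqref{eq:small}. Let $f_k$ be real Lipschitz functions on $\M$ that converge uniformly to $f$ and satisfy
\begin{equation}\label{eq:fk}
 |\nabla_gf_k|\leq(1+o(1))(1+\one_{O_k})\qquad\text{a.e.}
\end{equation}
Then, for $\Pi$-a.e.\ ray $\gamma$, one has $f(\gamma(t))-f(\gamma(s))\leq t-s$ for all $s\leq t$.
\end{proposition}

\begin{proof}
Let $Q$ be as in \eqref{eq:Q} and $w_k=Qu_k$. In this proof, norms are those of $L^2(\R\times\M)$. Write $A_k=g_k^{ij}\pa_i\pa_j+b_k^j\pa_j$, with $b_k^j$ bounded. Since $g_k$ is uniformly Lipschitz, Schur's lemma gives $[g_k^{ij},Q]=O(h)$ on $L^2$. With \eqref{eq:helm} we obtain
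\begin{equation}\label{eq:Pw}
 \|h^2(\pa_t^2-A_k)w_k\|\lesssim h .
\end{equation}
Pairing with $w_k$ and using \eqref{eq:helm} again,
\begin{equation}\label{eq:equi}
 \|h\nabla_{g_k}w_k\|^2=\|h\pa_tw_k\|^2+O(h)=\|w_k\|^2+o(1).
\end{equation}

For a real Lipschitz function $F$ on $\M$, define the flux
\[
 J_k(F)=h\im\iint\overline{w_k}\;dF(\nabla_{g_k}w_k)\;\kappa_k\,d\mathrm{vol}_{g_k}\,dt .
\]
The function $w_k$ vanishes on the boundary and has compact support in time. Also, $\im(\overline{w_k}\,\pa_t^2w_k)$ is a time derivative. An integration by parts gives
\[
 J_k(F)=h\im\iint F\,\overline{w_k}\,(\pa_t^2-A_k)w_k\;\kappa_k\,d\mathrm{vol}_{g_k}\,dt .
\]
By \eqref{eq:Pw}, we get a bound that involves no derivative of $F$:
\begin{equation}\label{eq:Jsup}
 |J_k(F)|\leq C_Q\|F\|_{L^\infty}.
\end{equation}

If $F$ is smooth, the definition of $\mu$ gives
\begin{equation}\label{eq:Jlim}
 \|w_k\|^2\to\int b^2\,d\mu,\qquad J_k(F)\to\int b^2\,XF\,d\mu .
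\end{equation}
In a boundary chart, one first inserts a cutoff to $|\zeta|\leq R$. This costs $O(1/R)$, since $h\pa_z$ of the zero extension of $w_k$ is bounded in $L^2$.

On the other hand, \eqref{eq:fk} gives
\[
 J_k(f_k)\leq(1+o(1))\,\|h\nabla_{g_k}w_k\|\,\big(\|w_k\|+\|\one_{O_k}w_k\|\big).
\]
The right-hand side tends to $\int b^2d\mu$, by \eqref{eq:equi}, \eqref{eq:Jlim}, and Proposition~\ref{prop:micro}. We write $J_k(F)=J_k(f_k)+J_k(F-f_k)$ and use \eqref{eq:Jsup}. For all smooth $F$, this yields
\begin{equation}\label{eq:key}
 \int b^2\,XF\,d\mu\leq\int b^2\,d\mu+C_Q\|F-f\|_{L^\infty}.
\end{equation}

By Lemma~\ref{lem:super}, the left-hand side is $\iint b^2\,(F\circ\gamma)'\,dt\,d\Pi$. Let $F\to f$ uniformly, with bounded gradients. Then $(F\circ\gamma)'\to(f\circ\gamma)'$ weakly-$*$ in $L^\infty$, for every ray. Extend $f$ to a Lipschitz function in the chart, and define the bounded Borel function
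\[
 f'(x,\xi)=\limsup_{n\to\infty}n\big(f(x+\xi^\sharp/n)-f(x)\big).
\]
Since $f$ is Lipschitz, $(f\circ\gamma)'=f'(\gamma,\dot\gamma)$ whenever both $\gamma$ and $f\circ\gamma$ are differentiable. Thus \eqref{eq:key} gives
\[
 \int b^2\,(f'-1)\,d\mu\leq0 .
\]
As $\chi$ and $\beta$ are arbitrary, $f'\leq1$ holds $\mu$-a.e.\ in the interior, for $0<t<T$. In a boundary chart, let $\chi$ concentrate on $\{z=0\}$. There $\zeta=0$ holds $\mu$-a.e.\ by \eqref{eq:bdmu}, so symbols in $(t,x',\xi')$ suffice to reach the same conclusion. Hence $(f\circ\gamma)'\leq1$ a.e., for $\Pi$-a.e.\ $\gamma$.
\end{proof}

\section{Proof of the observability results}\label{sec:suff}

We assume the geometric condition of Theorem~\ref{thm:int} or that of Theorem~\ref{thm:bd}. In the interior case we write $\Obs u=\one_{\psi^{-1}(\omega)}\pa_tu$, with $\omega\in\F$. In the boundary case we write $\Obs u=\one_\Gamma\pa_\n u$.

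We use the following observation twice. Let $\omega_k\in\F$, let $\psi_k$ be a $1/k$-deformation, and set $O_k=\psi_k^{-1}(\omega_k)$. After extraction, $\dd_{\omega_k}$ converges uniformly to a distance $\dd_\infty$. Since $\inf_\F\Delta_T>0$,
\begin{equation}\label{eq:noray}
 \text{no ray satisfies }\ \dd_\infty(\gamma(s),\gamma(t))\leq t-s\ \text{ for all }s\leq t .
\end{equation}
For $x_0\in\M$, the functions
\begin{equation}\label{eq:deffk}
 f_k=\dd_{\omega_k}(x_0,\psi_k(\cdot))
\end{equation}
converge uniformly to $\dd_\infty(x_0,\cdot)$. They satisfy \eqref{eq:fk}, by \eqref{eq:grad} and because preimages of null sets under $\psi_k$ are null.

\subsection{Semi-classical observation}

\begin{proposition}\label{prop:sc}
There exist $\eps,C>0$ with the following property. For all $\eps$-close coefficients, all $\eps$-deformations, all $\omega\in\F$, and all $h\in\,]0,\eps]$, one has
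\[
 \E(u)\leq C\int_\eps^{T-\eps}\|\Obs u(t)\|^2_{L^2}\,dt
\]
if the time frequencies of the wave $u$ lie in $\{|h\tau+1|\leq\eps\}$, or in $\{|h\tau-1|\leq\eps\}$.
\end{proposition}

\begin{proof}
Complex conjugation exchanges the two cases. If the statement fails for $\eps=1/k$ and $C=k$, we obtain a sequence as in \eqref{eq:seq} such that $h\Obs u_k\to0$ in $L^2$ on compact subsets of $]0,T[$.

In the interior case, \eqref{eq:helm} gives \eqref{eq:small}. Apply Proposition~\ref{prop:flux} to the functions \eqref{eq:deffk}, for $x_0$ in a countable dense set. We obtain a ray such that
\[
 \dd_\infty(x_0,\gamma(t))-\dd_\infty(x_0,\gamma(s))\leq t-s
\]
for all these $x_0$ and all $s\leq t$. Letting $x_0\to\gamma(s)$ contradicts \eqref{eq:noray}.

In the boundary case, $\nu$ vanishes above $]0,T[\times\Gamma^\circ$. Lemma~\ref{lem:super} gives a ray with no reaction in $\Gamma^\circ$. By Lemma~\ref{lem:rays}, this contradicts the GCC.
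\end{proof}

\subsection{Summation over frequencies}

Let $\eps$ be as in Proposition~\ref{prop:sc} and $h_j=(1+\eps/2)^{-j}$. Choose a real $\varphi\in\Con_c^\infty(]1-\eps,1+\eps[)$ with $\sum_{j\in\mathbb Z}\varphi(h_j\tau)^2=1$ for $\tau>0$. Choose $\theta\in\Con_c^\infty(]\eps/2,T-\eps/2[)$ equal to $1$ near $[\eps,T-\eps]$.

For a wave $u$ and large $j$, apply Proposition~\ref{prop:sc} to $u_j^\pm=\varphi(\pm h_jD_t)u$. Since the observation set does not depend on time,
\[
 \Obs u_j^\pm=\varphi(\pm h_jD_t)(\theta\Obs u)+\varphi(\pm h_jD_t)\big((1-\theta)\Obs u\big).
\]
On every unit time interval, the $L^2$-norm of $\Obs u$ is $O(\E(u)^{1/2})$; in the boundary case this is \eqref{eq:adm}. By the decay of the convolution kernel, the last term is therefore $O(h_j\E(u)^{1/2})$ in $L^2$ on $[\eps,T-\eps]$.

We sum over both signs and $j\geq j_0$, using Plancherel's formula for the first term. If $j_0$ is large, the errors are absorbed by $\E(u)$. The remaining frequencies are bounded by $2/h_{j_0}$. This gives
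\begin{equation}\label{eq:relax}
 \E(u)\leq C\int_{\eps/2}^{T-\eps/2}\|\Obs u\|_{L^2}^2\,dt
 +C\|(u,\pa_tu)(0)\|^2_{L^2\times H^{-1}},
\end{equation}
with the same uniformity as in Proposition~\ref{prop:sc}.

\subsection{Low frequencies}

We conclude with the compactness--uniqueness argument of \cite{BLR}. Suppose that stable observability fails. There are then $1/k$-close coefficients, observation operators $\Obs_k$ built with $1/k$-deformations, and waves $u_k$ such that $\E(u_k)=1$ and $\Obs_ku_k\to0$ in $L^2$ on $]0,T[$. After extraction, $u_k$ converges weakly, and strongly in $\Con^0([0,T];L^2)$, to a wave $u$ for $(\kappa,g)$. By \eqref{eq:relax}, $u\neq0$.

In the boundary case, \eqref{eq:adm} and Green's formula show that the Neumann traces converge weakly. Hence $\Obs u=0$ on $]0,T[$.

In the interior case, we may assume that $\one_{O_k}\to m$ weakly-$*$ in $L^\infty$. Then $m\not\equiv0$. Otherwise, \eqref{eq:fk} would give $|\nabla_g\dd_\infty(x_0,\cdot)|\leq1$ for all $x_0$. This would mean $\dd_\infty\leq\dist$, against \eqref{eq:noray}. We now set $\Obs=m^{1/2}\pa_t$. For $\phi\in\Con_c^\infty(]0,T[)$, the functions $\int\phi\,\pa_tu_k\,dt$ converge strongly in $L^2(\M)$, and their norms on $O_k$ tend to zero. Hence $\Obs u=0$ on $]0,T[$. Moreover, \eqref{eq:relax} holds with this $\Obs$ for all waves for $(\kappa,g)$: apply it with $O_k$ to a fixed wave and let $k\to\infty$.

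In both cases, let $\mathcal N$ be the space of waves for $(\kappa,g)$ with $\Obs u=0$ on $]0,T[$. Let $\mathcal N'$ be defined likewise with $]\eps/2,T-\eps/2[$. By \eqref{eq:relax}, $\mathcal N'$ has finite dimension. If $u\in\mathcal N$, its difference quotients in time with small step lie in $\mathcal N'$. So $\pa_tu$ has finite energy, and $\pa_tu\in\mathcal N$. As $\mathcal N\neq\{0\}$, it contains an eigenvector $e^{i\lambda t}e(x)$ of $\pa_t$. Here $e$ is a Dirichlet eigenfunction and $\lambda\neq0$.

In the interior case, $e$ vanishes on a set of positive measure, hence to infinite order at some interior point \cite{FG}. In the boundary case, its Cauchy data vanish on the nonempty open set $\Gamma^\circ$, so it extends by zero as a solution across $\Gamma^\circ$. Strong unique continuation for Lipschitz metrics \cite{AKS} gives $e=0$, a contradiction. This proves sufficiency in Theorems~\ref{thm:int} and~\ref{thm:bd}.

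\section{Necessity of the geometric conditions}\label{sec:nec}

A \emph{broken curve} is a curve that meets $\pa\M$ at finitely many times $s_j$, is of class $W^{2,\infty}$ between these times, and satisfies
\[
 \dot x'(s_j^+)=\dot x'(s_j^-),\qquad \zeta_j:=\dot z(s_j^+)=-\dot z(s_j^-)>0 .
\]
Its end points are interior points.

\subsection{Approximation of a ray by broken curves}

\begin{lemma}\label{lem:broken}
Let $\gamma$ be a ray. Let $[a,b]\subset\,]0,T[$, where $a$ and $b$ are not reflection times. For every small $\delta>0$ there is a broken curve $c$ on $[a,b]$ such that
\begin{gather}
 \dist(c,\gamma)+\big||\dot c|-1\big|+|\ddot c+\Ch(c,\dot c)|\leq C\delta
 \quad\text{between the times }s_j,\label{eq:b1}\\
 \sum_{j;\ c(s_j)\notin\gamma(\supp\ell)}\zeta_j\leq C\delta .\label{eq:b2}
\end{gather}
Here $\supp\ell$ is taken in $]0,T[$, and $C$ depends only on $(\M,g)$.
\end{lemma}

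\begin{proof}
We restrict $\G$ to $[a,b]$, and we may assume that it is nonempty. Only the coordinate $z$ is modified. Let $\epsilon=\delta^3$. Choose $\theta\leq\delta$ so small that the following two properties hold:
\begin{itemize}
\item on any interval of length at most $\theta$ that meets $\G$, the ray stays in a boundary chart and $q$ oscillates by at most $\epsilon$;
\item the $\theta$-neighborhood of $\G$ has measure at most $|\G|+\delta^2$.
\end{itemize}

\emph{Short intervals.} Call a component of $[a,b]\setminus\G$ large if it is longer than $\theta/2$ or contains $a$ or $b$. There are finitely many large components. Their complement consists of finitely many points and closed intervals. We subdivide these intervals into finitely many intervals of length at most $\theta$ with ends in $\G$. We say that these are of type~I.

In a large component, reflections can accumulate only at an end that lies in $\G$. Where they do, we select an interval of length at most $\theta$ between that end and a local maximum of $z$. We say that it is of type~II. These intervals are chosen disjoint.

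Outside the intervals of both types, $\gamma$ has finitely many contacts. We keep the reflections that occur there. We add $\eta\chi(t)$ to $z$, where $\chi\geq0$ is a fixed cutoff, equal to $1$ near $\G$ and the selected intervals, and to $0$ near the kept reflections. The number $\eta>0$ is as small as we wish.

Let $J$ be a selected interval, of length $L$. At its ends, the new height has values $z_0,z_1>0$ and zero slope. Since $\dot z=0$ at both ends, the mean value of $q$ on $J$ is $q_0=\ell(J)/L\geq0$. By \eqref{eq:glance}, if $\eta$ is small,
\begin{equation}\label{eq:zi}
 z_i\leq\epsilon L^2,\qquad q_0z_i\leq\epsilon^2L^2\qquad(i=0,1).
\end{equation}
On $J$ we replace the height with a function $\tilde z$ that has the same end data.

\emph{Case $q_0\leq\delta$.} We take the cubic interpolant. It is monotone, hence positive, and $|\ddot{\tilde z}|\leq6\epsilon$.

\emph{Case $q_0>\delta$.} We let $\tilde z$ bounce under a piecewise constant gravity with values in $[q_0,(1+\delta)q_0]$. A fall from rest at height $y$ with gravity $q_1$, followed by a rise with gravity $q_2$, ends at rest at height $yq_1/q_2$. It lasts $O(\sqrt{y/q_0})$. We can thus pass from $z_0$ to $z_1$ through heights in geometric progression of ratio $(1+\delta)^{\pm1}$, with a smaller change at the last step. By \eqref{eq:zi}, $\sqrt{z_i/q_0}\leq\delta^2L$. So this takes a time $O(\delta L)$.

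The remaining time is $\gtrsim\delta^{-2}$ times the duration of a bounce at height $z_1$. We fill it exactly with equal bounces, by choosing the gravity to be $q_0(1+O(\delta^2))$.

If $J$ is of type~II, the sum of the $\zeta_j$ in $J$ is $O(L)$. The total length of these intervals is at most $\delta^2$, so their contribution to \eqref{eq:b2} is $O(\delta^2)$.

If $J$ is of type~I, then $z_0=z_1=\eta$, and the impacts are equally spaced, say by $p$. We move each impact time by at most $\delta p$ to a point of $\G$, whenever this is possible. We keep the impact speeds and the end data, and we use cubic Hermite interpolation in between. Then $\ddot{\tilde z}=-q_0(1+O(\delta))$, so $\tilde z$ is concave and positive between impacts.

Since $q>0$ on $J$, the glancing times interior to $J$ belong to $\supp\ell$. So the moved impacts lie in $\gamma(\supp\ell)$. Each of the other impacts has $\zeta_j=O(p)$ and is the center of an interval of length $2\delta p$ in $J\setminus\G$. These intervals are disjoint. The contribution of $J$ to \eqref{eq:b2} is thus $O(\delta^{-1}|J\setminus\G|)$, and these terms sum to $O(\delta)$.

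In all cases, $\ddot{\tilde z}=-q+O(\delta)$ between impacts. Also $z$, $\tilde z$, and their slopes are $O(\theta)$ on $J$. Since $\Ch$ is uniformly continuous on bounded sets, \eqref{eq:b1} holds if $\theta$ and then $\eta$ are small enough.
\end{proof}

\subsection{Perturbation of the metric}

\begin{proposition}\label{prop:real}
Let $\gamma$ be a ray and let $\sigma>0$ be small. Set $\vartheta(t)=(1-\sigma)t+\sigma T/2$. For every sufficiently small $\delta>0$, there exist smooth coefficients $(\tilde\kappa,\tilde g)$ that are $C\sigma$-close to $(\kappa,g)$, and a broken geodesic $c:[0,T]\to\M$ of $\tilde g$ with unit speed, such that
\[
 \dist\big(c(t),\gamma(\vartheta(t))\big)\leq C\delta .
\]
Suppose moreover that $\Gamma\subset\pa\M$ is measurable and $\ell(\gamma^{-1}(\Gamma^\circ))=0$. Then one can arrange that $\Gamma$ has density zero at the reflection points of $c$, except for a set of reflections with $\sum\zeta_j\leq C\delta$.
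\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:broken} with $a<\sigma T/4$ and $b>T-\sigma T/4$. Choose smooth coefficients $(\tilde\kappa,g_1)$ that are $\delta$-close to $(\kappa,g)$ and for which $\pa_z$ is still the unit normal. The curve $c$ has $g_1$-geodesic curvature $O(\delta)$. We modify it several times. Each change is as small as we wish in $\Con^1$ on each arc, and preserves the reflection law and the $O(\delta)$ bound on the curvature.

First, we make the reflection points distinct and the incidences non-normal. Under the assumption on $\Gamma$, the set $\gamma(\supp\ell)$ misses $\Gamma^\circ$. Each of its points is then an accumulation point of points where $\Gamma$ has density zero. We move to such points all the reflections not counted in \eqref{eq:b2}.

Second, we smooth the arcs and put them in general position. The curve then has only finitely many double points, which are interior and transverse. There are none if $d\geq3$.

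Third, we make $c$ a $g_1$-geodesic near its double points, reflection points, and end points. At such a parameter $s_0$ of an arc, let $c_0$ be the geodesic with the same position and velocity. Replace $c$ with $c+\chi((s-s_0)/\rho)(c_0-c)$, where $\chi$ is a cutoff equal to $1$ near $0$. For small $\rho$, this changes $\ddot c$ by $O(\delta)$ and creates no double point.

Parametrize $c$ by $g_1$-arc length, which shifts times by $O(\delta)$. Let $K(s)$ be its curvature vector. It is supported in finitely many disjoint embedded compact sub-arcs, which lie in the interior and contain no double point. In Fermi coordinates $(s,y)$ around them, set
\[
 \phi=\chi(|y|/\rho)\,\langle K(s),y\rangle .
\]
For small $\rho$, this is a smooth function on $\M$, supported in the interior, and $\|\phi\|_{\Con^1}\leq C\delta$. Along the whole curve, $\phi=0$ and $\nabla\phi=K$. For the metric $e^{2\phi}g_1$, the covariant acceleration of $c$ is therefore $K-\nabla\phi=0$.

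Finally, take $\tilde g=(1-\sigma)^{-2}e^{2\phi}g_1$ and the curve $c\circ\vartheta$. A small shift of time ensures that $0$ and $T$ are not reflection times.
\end{proof}

We use Ralston's Gaussian beams \cite{Ralston} along this geodesic, in the following form. There are smooth functions $U_h$ on $[0,T]\times\M$ that vanish on the boundary and satisfy, as $h\to0$,
\begin{gather}
 \E(U_h)(0)\to1,\qquad\|(\pa_t^2-A_{\tilde\kappa,\tilde g})U_h\|_{L^2}\to0,\notag\\
 |\nabla_{t,x}U_h|^2\leq C'h^{-d/2}e^{-\dist(x,c(t))^2/(C'h)}+C'h .\label{eq:gauss}
\end{gather}
The constant $C'$ depends on $\tilde g$, $\tilde\kappa$, and $c$.

Near the $j$th reflection, $U_h$ is the sum of an incident beam $U^{\mathrm{in}}$ and a reflected beam, with opposite traces. Measure $\zeta_j$ and the normal derivative with $\tilde g$. To leading order, $|\pa_\n U_h|^2=4\zeta_j^2|\pa_tU^{\mathrm{in}}|^2$ on the boundary. The energy flux of the incident beam is $\zeta_j|\pa_tU^{\mathrm{in}}|^2$, and its integral tends to $1$. Therefore
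\begin{equation}\label{eq:flux}
 \text{the $j$th reflection contributes }4\zeta_j+o(1)\text{ to }\|\pa_\n U_h\|^2_{L^2(]0,T[\times\pa\M)} .
\end{equation}
Let $u_h$ be the wave with the same Cauchy data as $U_h$. By the energy estimate and \eqref{eq:adm}, $u_h-U_h$ tends to zero in energy, and its Neumann trace tends to zero in $L^2$.

\subsection{Deformation of the observation set}

\beg{lemma}\label{lem:deform}
Suppose that $\inf_\F\Delta_T=0$. There is a ray $\gamma$ with the following property. For every $\sigma>0$, there exist $\omega\in\F$ and a $\sigma$-deformation $\psi$ such that $\psi^{-1}(\omega)$ has density zero at $\gamma(t)$ for all $t$ outside a set of measure $\sigma$.
\end{lemma}

\begin{proof}
Take $\omega_n\in\F$, $\gamma$, and $c_n$ as in Lemma~\ref{lem:dodge}. We move most of $\gamma$ onto $c_n$. Some care is needed because $\gamma$ may pass several times through the same points.

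Let $\lambda$ be the image of $dt$ by $\gamma$. By the area formula, $\lambda$ is absolutely continuous with respect to the length measure $\mathcal H^1$. Since $\dot\gamma$ has bounded variation, $[0,T]$ is a finite union of closed intervals $J$ on which $\gamma$ stays in a chart and is bi-Lipschitz. By inner regularity, there are finitely many disjoint compact sets $K$ that carry all of $\lambda$ except a mass $\sigma/2$. We choose each $K$ to be contained in some $\gamma(J)$, and to be either contained in $\pa\M$ or disjoint from it.

Fix one such pair $(K,J)$ and work in the chart. The function $e_n=c_n-\gamma$ tends to zero uniformly and in $W^{1,1}(J)$. We use Lipschitz truncation \cite{AF}. Set $\epsilon_n=\|\dot e_n\|_{L^1(J)}^{1/2}+1/n$. Let $J_n\subset J$ be the set where the maximal function of $\one_J\dot e_n$ is at most $\epsilon_n$. Then $|J\setminus J_n|\lesssim\epsilon_n$, and $e_n$ is $C\epsilon_n$-Lipschitz on $J_n$.

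The function $e_n\circ(\gamma_{|J})^{-1}$, restricted to $K\cap\gamma(J_n)$, thus has an extension $W_n$ with $\|W_n\|_{W^{1,\infty}}\to0$. If $K\subset\pa\M$, its $z$-component is nonnegative on $K\cap\gamma(J_n)$, and we replace this component everywhere with its positive part. We multiply $W_n$ by a fixed nonnegative cutoff equal to $1$ on $K$. The cutoffs for different sets $K$ have disjoint supports, and those for interior sets are supported in the interior.

Set $\psi_n(x)=x+W_n(x)$ near each $K$, and $\psi_n(x)=x$ elsewhere. For large $n$, this map sends $\M$ into $\M$ and is a $\sigma$-deformation. If $x=\gamma(t)\in K$ with $t\in J_n\setminus c_n^{-1}(\omega_n^*)$, then $\psi_n(x)=c_n(t)\notin\omega_n^*$. Since $\psi_n$ is bi-Lipschitz, $\psi_n^{-1}(\omega_n)$ has density zero at such a point $x$. The rest of $K$ has $\mathcal H^1$-measure $o(1)$, hence $\lambda$-measure $o(1)$. It remains to take $n$ large.
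\end{proof}

\subsection{Proof of the necessary conditions}

\subsubsection*{Case of an interior observation}
Suppose that $\inf_\F\Delta_T=0$. Let $\sigma>0$ be small. Take $\gamma$, $\omega$, and $\psi$ from Lemma~\ref{lem:deform}, and set $O=\psi^{-1}(\omega)$. The constants below depend only on $(\M,\kappa,g)$ and $T$.

Choose smooth vector fields $Y_1,\dots,Y_N$ that span every tangent space and nowhere point outward. For $y\in[0,r]^N$, let $\Psi_y:\M\to\M$ be the flow of $\sum y_iY_i$ at time one. For small $r$ it is a $Cr$-deformation. The map $y\mapsto\Psi_y(x)$ is a submersion, uniformly in $x$. Hence
\begin{equation}\label{eq:avg}
 r^{-N}\int_{[0,r]^N}\one_O(\Psi_y(x))\,dy\leq Cr^{-d}\,|O\cap B(x,C_0r)| .
\end{equation}
By Lemma~\ref{lem:deform} and dominated convergence, we can fix $r\leq\sigma$ such that
\begin{equation}\label{eq:dens}
 \int_0^Tr^{-d}\,\big|O\cap B\big(\gamma(t),(C_0+1)r\big)\big|\,dt\leq C\sigma .
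\end{equation}

Apply Proposition~\ref{prop:real} with $\delta\ll r$, and consider the waves $u_h$. By \eqref{eq:gauss}, at time $t$ their energy outside $B(\gamma(\vartheta(t)),r)$ tends to zero, uniformly in $t$. With \eqref{eq:avg} and \eqref{eq:dens} we get
\[
 \limsup_{h\to0}\ r^{-N}\int_{[0,r]^N}
 \|\pa_tu_h\|^2_{L^2(]0,T[\times\Psi_y^{-1}(O))}\,dy\leq C\sigma .
\]
For some $h$ and some $y$, one therefore has $\E(u_h)\geq1/2$ and
\[
 \|\pa_tu_h\|^2_{L^2(]0,T[\times(\psi\circ\Psi_y)^{-1}(\omega))}\leq C\sigma .
\]
Here $\psi\circ\Psi_y$ is a $C\sigma$-deformation, and the coefficients are $C\sigma$-close to $(\kappa,g)$. Since $\sigma$ is arbitrary, $\F$ is not stably observing. This completes the proof of Theorem~\ref{thm:int}.

\subsubsection*{Case of a boundary observation}
Suppose that $(\Gamma^\circ,T)$ does not fulfill the GCC. By Lemma~\ref{lem:rays}, some ray has no reaction in $\Gamma^\circ$. Apply both parts of Proposition~\ref{prop:real} to this ray, with $\delta\leq\sigma$.

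By \eqref{eq:gauss}, only the reflections contribute to the Neumann trace in the limit $h\to0$. Near a reflection at $(s_j,p_j)$, transversality gives $\dist(x',c(t))\gtrsim|t-s_j|+|x'-p_j|$ for $x'\in\pa\M$. Integrate \eqref{eq:gauss} in time. The contribution of this reflection to $\|\pa_\n U_h\|^2_{L^2(]0,T[\times\Gamma)}$ is at most
\[
 C''h^{-(d-1)/2}\int_\Gamma e^{-\dist(x',p_j)^2/(C''h)}\,dx'+o(1),
\]
with $C''$ independent of $h$. This tends to zero if $\Gamma$ has density zero at $p_j$. For the other reflections we use \eqref{eq:flux}. Altogether,
\[
 \E(u_h)\to1,\qquad\limsup_{h\to0}\|\pa_\n u_h\|^2_{L^2(]0,T[\times\Gamma)}\leq C\sigma,
\]
for coefficients that are $C\sigma$-close to $(\kappa,g)$. Hence $\Gamma$ is not stably observing. This completes the proof of Theorem~\ref{thm:bd}.

\end{document}
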